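\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{Pr}
\DeclareMathOperator{\sw}{sw}
\newcommand{\NE}{\textup{NE}}
\newcommand{\ApxNE}{\textup{ApxNE}}
\newcommand{\EXP}{\textup{EXPTIME}}

\title{The Complexity of Approximate Nash Equilibria in\\ Stochastic Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is undecidable whether a stochastic multiplayer game has a Nash equilibrium whose payoff lies between given thresholds. We prove that an arbitrarily small additive error~$\delta$ makes this problem decidable for all finite stochastic games with limit-average or parity objectives. The games may be concurrent and need not terminate, and the strategies are unrestricted. More precisely, the approximate problem is \EXP-complete. For turn-based games with any fixed number of players, it can be solved in time polynomial in the size of the game and in $1/\delta$ with an oracle for two-player, zero-sum simple stochastic games, and hence in quasi-polynomial time. Previously, an algorithm was known only for games that terminate almost surely under all strategies, and it took exponential time. Our main step is to certify the absence of an equilibrium by polynomials whose degree depends on $\delta$ and on the number of players, but not on the game.
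\end{abstract}

\section{Introduction}

In a \emph{stochastic game}, several players steer a system through a finite set of states. In every round, each of them selects an action, and these actions determine the distribution of the next state. A player's payoff depends on the infinite sequence of states that results: it may be a long-run average of rewards, or it may record whether the sequence meets a specification. Such games model probabilistic systems whose components pursue their own goals, and their \emph{Nash equilibria} are the joint behaviours from which no single component wants to depart.

Since a game can have both good and bad equilibria, Ummels and Wojtczak~\cite{UW09} proposed the problem \NE: given a game and two payoff vectors $x$ and $y$, is there a Nash equilibrium with payoff between $x$ and $y$? They proved it undecidable, first for pure strategies~\cite{UW09} and later for randomised ones~\cite{UW11}. The problem becomes decidable for stationary strategies, but these can miss all the good equilibria of a game~\cite{UW09}.

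The undecidability proofs store unbounded counters in the binary digits of probabilities, so they rely on infinite precision. This leaves open whether the equilibria of a game can be analysed up to a prescribed error. We consider the following problem, called \ApxNE: distinguish the case that some $\eps$-equilibrium has a payoff between $x$ and $y$ from the case that no $(\eps+\delta)$-equilibrium has a payoff between $x-\delta$ and $y+\delta$. Here $\delta>0$, while $\eps=0$ is allowed.

Our main result is that \ApxNE{} is decidable, and in fact \EXP-complete, for arbitrary finite stochastic games with limit-average or parity objectives. There is no assumption on the number of players, on the transition structure or on the strategies. The lower bound already holds for the simple stochastic multiplayer games of~\cite{UW09}.

For a fixed number of players, the algorithm is much faster. On turn-based games it runs in time polynomial in the size of the game and in $1/\delta$, apart from solving one zero-sum game per player. Thus, although \NE{} is undecidable for ten players, approximating it is no harder than Condon's SSG Problem~\cite{Condon92}. The same is true for the pure-strategy version of \NE.

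The difficulty is that there is no evident bound on the time during which an equilibrium keeps doing something relevant. One can track the payoffs promised to the players and round them after each step, but the errors then accumulate without limit. We avoid rounding altogether. First, we show that equilibria correspond to cheap solutions of a one-player control problem, whose state includes a vector of promises. We set up this problem so that its moves are invariant under \emph{translations} of that vector. As a consequence, the Bellman inequalities of its value function survive convolution with a probability density; an error arises only in a bounded number of steps. A polynomial density turns the value function into a polynomial of bounded degree, and such a polynomial can be found by the ellipsoid method.

\paragraph{Related Work.}
The closest result is due to Brice, Henzinger and Thejaswini~\cite{BHT26}. They study \ApxNE{} with $\eps=0$ for \emph{stopping} games with terminal payoffs, in which every strategy profile reaches a terminal state almost surely. They give an exponential-time algorithm and a PSPACE lower bound. Their algorithm cuts off the game after exponentially many rounds, so it needs the stopping assumption and is exponential even for two players and constant~$\delta$. Like them, we describe a profile by its payoffs and its best-response payoffs. We remove the stopping assumption, admit infinitary objectives and close the gap between their bounds. To our knowledge, decidability was open even for non-stopping simple stochastic multiplayer games.

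The exact problem remains undecidable for limit-average games without chance moves~\cite{UW11b}. For stationary strategies it is $\exists\R$-complete~\cite{HS20}, and its approximation is studied in~\cite{ABCT25}. Other positive results change the solution concept~\cite{BMS16} or concern correlated equilibria of discounted games~\cite{GM25}. The existence of $\eps$-equilibria is a separate question, on which nothing below depends.

Several of our tools have a history. Promised payoffs as a state variable are classical~\cite{APS90}, and Aumann and Hart~\cite{AH86} characterised constrained martingales by separating functions. Simon~\cite{Simon07} obtained equilibria by monitoring the cumulative gains of the players. To decide whom to punish, we use a theorem of Alon, Gunby, He, Shmaya and Solan~\cite{AGHSS22}, which was applied to stochastic games in~\cite{FS22}. Smoothing the subsolutions of a Bellman equation~\cite{Krylov00} and searching for polynomial subsolutions~\cite{LHPT08} are known techniques in optimal control.

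\section{Stochastic multiplayer games}\label{sec:games}

A \emph{(concurrent) stochastic multiplayer game (SMG)} $\G$ consists of:
\begin{itemize}
\item a set $\Pi$ of $k$ \emph{players};
\item a finite set $S$ of \emph{states}, with an initial state $s_0$;
\item a finite, nonempty set $A_i(s)$ of \emph{actions} for each player $i$ and state $s$;
\item a rational distribution $q(\cdot\mid s,a)$ on $S$ for each state $s$ and each $a\in\prod_iA_i(s)$, given by an explicit table;
\item a \emph{payoff function} $f_i\colon S^\omega\to[0,1]$ for each player $i$.
\end{itemize}
Each $f_i$ is of one of two kinds. A \emph{limit-average} payoff is given by rational rewards $r_i\colon S\to[0,1]$ and equals $\liminf_{t}\frac1t\sum_{j<t}r_i(s_j)$. A \emph{parity} payoff is given by a priority in $\mathbb N$ for each state; it is $1$ if the largest priority seen infinitely often is even, and $0$ otherwise. Both kinds are \emph{prefix-independent}: removing a finite prefix does not change the payoff. Arbitrary $\omega$-regular objectives reduce to parity by a product with deterministic automata.

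An \emph{outcome} at $s$ is a pair $o=(a,s')$ with $q(s'\mid s,a)>0$, and we write $s_o$ for $s'$. The \emph{width} $m$ of $\G$ is the largest number of outcomes at a state. A \emph{mixed action profile} $\alpha$ at $s$ consists of a distribution $\alpha_i$ on $A_i(s)$ for each player. It gives the outcome $o=(a,s')$ the probability $\alpha(o):=q(s'\mid s,a)\prod_i\alpha_i(a_i)$. We write $\alpha[a_i]$ for the profile in which player~$i$ plays $a_i$ and the others follow~$\alpha$.

A \emph{history} is a state followed by finitely many consecutive outcomes, and a \emph{play} is an infinite sequence of this form. In particular, actions are observed. We denote by $h_t$ the history after $t$ rounds of a play and by $s_t$ its last state. A \emph{strategy} of player~$i$ maps every history to a distribution on her available actions. A \emph{strategy profile} $\sigma$ thus maps each history $h$ to a mixed action profile $\sigma(h)$. It induces a probability measure $\Prob^\sigma_s$ on the plays from $s$; we omit the subscript if $s=s_0$. The profile in which player~$i$ uses $\tau$ instead of $\sigma_i$ is $(\sigma_{-i},\tau)$.

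A game is \emph{turn-based} if at each state at most one player has more than one action. The \emph{simple stochastic multiplayer games (SSMGs)} of~\cite{UW09} are the turn-based limit-average games whose rewards vanish outside absorbing states. (As observed there, rational terminal payoffs can be simulated by payoffs $0$ and $1$.) A turn-based game can be given width at most~$2$ in polynomial time. Replace each round by a fixed number of rounds, in which first the action and then the next state are chosen bit by bit, and let the new states inherit the rewards and priorities of the state where the round began. This preserves the payoffs of all profiles and deviations.

Vectors are compared componentwise, and a scalar added to a vector is added to each component. We write $\|\cdot\|$ for the maximum norm, $|\cdot|$ for the Euclidean norm, and $t^+$ for $\max(t,0)$.

\section{Approximate Nash equilibria}

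For a profile $\sigma$ and a history $h$, let $u_i^\sigma(h)$ be the expected payoff of player~$i$ when the game continues from $h$ according to $\sigma$. Let $w_i^\sigma(h):=\sup_\tau u_i^{(\sigma_{-i},\tau)}(h)$ be her \emph{best-response payoff}. The \emph{payoff} of $\sigma$ is $u^\sigma(s_0)$, and $\sigma$ is an \emph{$\eps$-equilibrium} if $w^\sigma(s_0)\le u^\sigma(s_0)+\eps$. Nash equilibria are the $0$-equilibria. The problem \ApxNE{} reads as follows:
\begin{quote}
Given an SMG, rational vectors $x,y$ and rational numbers $\eps\ge0$ and $0<\delta\le1$, accept if there is an $\eps$-equilibrium with payoff in $[x,y]$, and reject if there is no $(\eps+\delta)$-equilibrium with payoff in $[x-\delta,y+\delta]$.
\end{quote}
In the remaining cases, either answer is correct. Numbers are written in binary, and $n$ denotes the size of the input.

The \emph{minmax value} of player~$i$ at $s$ is $v_i(s):=\inf_\sigma w_i^\sigma(s)$. If she deviates from $\alpha$ and is punished from the next round on, she can still secure
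\[b_i(s,\alpha):=\max_{a_i}\sum_o\alpha[a_i](o)\,v_i(s_o).\]
Let $h$ end in $s$, and let $\alpha=\sigma(h)$. By prefix-independence, for all $i$ and $a_i$,
\begin{gather}
u^\sigma(h)=\sum_o\alpha(o)\,u^\sigma(ho),\qquad
w_i^\sigma(h)\ge\sum_o\alpha[a_i](o)\,w_i^\sigma(ho),\label{eq:step}\\
v(s)\le b(s,\alpha)\le w^\sigma(h).\label{eq:threat}
\end{gather}
The first inequality in \eqref{eq:threat} holds because the opponents can play $\alpha$ once and punish afterwards. The second follows from \eqref{eq:step} and $w^\sigma(ho)\ge v(s_o)$.

The equilibrium condition refers to all deviations, which may make unlikely histories likely. In the rest of this section, we show that it suffices to check a condition on the likely plays of the profile itself. We need the following version of \cite[Theorem~2.8]{AGHSS22}. Since our games have chance moves, we include the proof, which follows the argument of that paper.

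\begin{lemma}\label{lem:blame}
Let $H$ be a set of histories from $s_0$, none a prefix of another, with $\Prob^\sigma(H)\le\eta$. There is a map $\beta\colon H\to\Pi$ such that $\Prob^{(\sigma_{-i},\tau)}(\{h\in H:\beta(h)\ne i\})\le2k^2\sqrt\eta$ for all $i$ and $\tau$.
\end{lemma}
\begin{proof}
By compactness of $\Pi^H$, we may assume that $H$ is finite. Consider the finite zero-sum game in which a maximiser selects a pure strategy $\tau_i$ for each $i$ (up to the length of the histories in $H$), a minimiser selects $\beta$, and the payoff is $\sum_i\Prob^{(\sigma_{-i},\tau_i)}(\beta\ne i)$. A mixed strategy of the maximiser matters only through its marginals. By Kuhn's theorem, these are equivalent to strategies $\tau_i$ in our sense. Put $p_i(h):=\Prob^{(\sigma_{-i},\tau_i)}(h)$, and let $\beta(h)$ be a player who maximises $p_i(h)$. For $i\ne j$, we have $p_i(h)p_j(h)=\Prob^\sigma(h)\Prob^{\sigma'}(h)$, where $\sigma'$ is the profile in which both $i$ and $j$ deviate. By the Cauchy--Schwarz inequality,
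\[\sum_{h:\beta(h)=j}p_i(h)\le\sum_{h\in H}\sqrt{p_i(h)p_j(h)}\le\sqrt\eta.\]
By the minimax theorem, some random choice of $\beta$ therefore keeps the payoff at most $k^2\sqrt\eta$ against all $(\tau_i)_i$. Assign to each $h$ a player whom this random choice names with the largest probability. Every other player is named with probability at most $\frac12$, so the payoff at most doubles.
\end{proof}

Call a map $W$ from histories to $\R^k$ \emph{fair} for $\sigma$ if $\|W(ho)-W(h)\|\le1$ and $\sum_o\sigma(h)[a_i](o)\,W_i(ho)=W_i(h)$ always hold. Thus $W_i$ is a martingale whatever player~$i$ does.

\begin{proposition}\label{prop:enforce}
Let $0<\gamma\le1$ and $\eta=\gamma^3/(8k^5)$, and let $W$ be fair for $\sigma$. Assume that, with $\Prob^\sigma$-probability greater than $1-\eta$,
\begin{equation}\label{eq:good}
b(s_t,\sigma(h_t))\le W(h_t)\ \text{ for all $t$}\qquad\text{and}\qquad f\le\liminf_tW(h_t).
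\end{equation}
Then there is a profile $\sigma'$ with $\|u^{\sigma'}(s_0)-u^\sigma(s_0)\|\le\gamma$ and $w^{\sigma'}(s_0)\le W(s_0)+4\gamma$.
\end{proposition}
\begin{proof}
By regularity of $\Prob^\sigma$, the plays that violate \eqref{eq:good} lie in an open set $O$ of probability at most $\eta$. Let $\rho\ge1$ be the first time $t$ at which all plays extending $h_t$ lie in $O$. Then $\Prob^\sigma(\rho<\infty)\le\eta$, and \eqref{eq:good} holds if $\rho=\infty$. If $t<\rho$, some extension of $h_t$ satisfies \eqref{eq:good}, and so
\begin{equation}\label{eq:before}
0\le v(s_t)\le b(s_t,\sigma(h_t))\le W(h_t).
\end{equation}
At time $\rho$ itself, $W$ may be smaller than $v$. We therefore also stop when a player has accumulated too much risk of reaching this time. For $t<\rho$, let $\pi_{i,t}$ be the probability that $\rho=t+1$, given $h_t$ and the action that player~$i$ takes at $h_t$, when the others follow $\sigma$. For $t\ge\rho$, let $\pi_{i,t}=0$. Define
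\[\rho_i:=\min\{t+1:\pi_{i,0}+\dots+\pi_{i,t}>\gamma\},\qquad\rho^*:=\min(\rho,\min_i\rho_i).\]
Since $\E^\sigma\sum_t\pi_{i,t}\le\eta$, Markov's inequality gives $\Prob^\sigma(\rho^*<\infty)\le\eta+k\eta/\gamma\le\gamma^2/(4k^4)$. Lemma~\ref{lem:blame}, applied to the histories $h_{\rho^*}$, yields a map $\beta$ with error at most $\gamma$. The profile $\sigma'$ follows $\sigma$ until time $\rho^*$. It then switches to a profile that holds the best-response payoff of player $j=\beta(h_{\rho^*})$ to $v_j(s_{\rho^*})+\gamma$. This changes the payoffs by at most $\gamma$.

Now fix a strategy $\tau$ of player~$i$ and consider the measure induced by $(\sigma'_{-i},\tau)$. Let $Y:=v_i(s_{\rho^*})$ if $\rho^*<\infty$, and $Y:=f_i$ otherwise. By the choice of $\beta$, we have $\E f_i\le\E Y+2\gamma$.

Let $Z_t:=v_i(s_{\rho^*})$ if $\rho^*=\rho_i\le t$, and $Z_t:=W_i(h_{\min(t,\rho^*)})$ otherwise. This process is a supermartingale. Indeed, for $t<\rho^*$, the history $h_t$ and the action of player~$i$ determine whether $\rho_i=t+1$. If so, the conditional expectation of $Z_{t+1}$ is at most $b_i(s_t,\sigma(h_t))\le Z_t$; if not, it equals $Z_t$ by fairness. By \eqref{eq:before}, $Z_t\ge-1$. Hence $Z_t$ converges almost surely to a limit $Z$ with $\E Z\le W_i(s_0)$.

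We have $Y\le Z$ if $\rho^*=\infty$ (by \eqref{eq:good}), if $\rho^*=\rho_i<\infty$ (by definition), and if $\rho^*<\rho$ (by \eqref{eq:before}). In the remaining case, $\rho<\rho_i$ and $Y\le Z+2$. The probability of this case is at most $\E\sum_{t:\,t+1<\rho_i}\pi_{i,t}\le\gamma$. Thus $\E Y\le W_i(s_0)+2\gamma$.
\end{proof}

\section{From equilibria to plans}

In this section, we reduce \ApxNE{} to a control problem with a single controller. From now on, fix an instance and put
\[\gamma:=\frac1{\lceil20/\delta\rceil},\qquad\theta:=\frac{\gamma^5}{50k^5},\qquad N:=\frac{4k}{\gamma^2\theta},\qquad R:=3N.\]
Let $C:=\{0,\gamma,2\gamma,\dots,1\}^k$ and $B:=[-R,R]^{2k}$. We assume that we are given multiples $\tilde v_i(s)\in[0,1]$ of $\gamma$ with $|\tilde v_i(s)-v_i(s)|\le\gamma$, and we define $\tilde b$ from $\tilde v$ as $b$ was defined from $v$.

\subsection{Admissible actions}

A \emph{cell} at $s$ is a nonempty set of mixed action profiles obtained by confining each probability $\alpha_i(a_i)$ to a closed interval between consecutive multiples of $\gamma/(km)$. A cell is a product of polytopes, one for each player. We call its vertices \emph{corners}; their coordinates are multiples of $\gamma/(km)$. By multilinearity, the outcome distribution of any member of a cell is a convex combination of those of its corners, and $b_i(s,\cdot)$ attains its maximum over the cell at a corner. Moreover, $b_i(s,\cdot)$ varies by at most $\gamma$ on a cell.

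For $c\in C$, a cell is \emph{$c$-admissible} if $\tilde b(s,\alpha)\le c+3\gamma$ at all its corners. Let $X(s,c)$ be the union of the $c$-admissible cells at $s$. Then
\begin{equation}\label{eq:adm}
b(s,\alpha)\le c+\gamma\quad\Longrightarrow\quad\alpha\in X(s,c)\quad\Longrightarrow\quad b(s,\alpha)\le c+4\gamma.
\end{equation}
Let $\M_c$ be the finite Markov decision process on $S$ whose actions at $s$ are the corners of these cells; some states may have no action. Recall that an \emph{end component} is a set of states, each with a nonempty set of actions, that is closed and strongly connected under these actions. We write $s\sim_cs'$ if $s=s'$ or if both states lie in a common end component of $\M_c$. This is an equivalence relation. A \emph{circulation} is a distribution on state--action pairs such that the mass of each state equals the mass flowing into it. The support of a circulation is a union of end components.

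A triple $(s,c,p)\in S\times C\times C$ is \emph{stable} if $p\le c+\gamma$ and
\begin{equation}\label{eq:stable}
\sup_\sigma\ \Prob_s^\sigma\bigl(\sigma(h_t)\in X(s_t,c)\text{ for all $t$, and }\|f-p\|\le\gamma\bigr)=1.
\end{equation}
Apart from the minmax values, the stable triples are all that we need to know about the payoff functions.

\begin{lemma}\label{lem:stable}
The stable triples can be computed in time $(n/\delta)^{O(km)}$.
\end{lemma}
\begin{proof}
The process $\M_c$ has size $(n/\delta)^{O(km)}$. It can imitate any member of $X(s,c)$ by a random corner. Conversely, each of its strategies is a mixture of pure ones, and a pure one is a strategy profile of $\G$. Hence the supremum in \eqref{eq:stable} is the value of $\M_c$ for the objective $\|f-p\|\le\gamma$, where getting stuck counts as failure.

The rest is the usual analysis of end components (cf.~\cite{BBCFK14}). Call an end component \emph{good} if it has the following two properties.
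\begin{enumerate}
\item Visiting exactly its states infinitely often gives each parity player~$i$ a payoff within $\gamma$ of $p_i$.
\item For each limit-average player~$i$, it supports a circulation $y^i$ whose mean reward is at most $p_i+\gamma$ for player~$i$ and at least $p_j-\gamma$ for every limit-average player~$j$.
\end{enumerate}
Under any strategy, almost surely, the pairs used infinitely often form an end component, and all limit points of their empirical frequencies are circulations in it. If $\|f-p\|\le\gamma$, this component is good: choose $y^i$ as a limit point along which the lower limit of player~$i$ is attained.

Conversely, in a good component each $y^i$ is a limit of circulations of full support. Each of those is the almost sure frequency vector of a stationary strategy. Play such strategies for the players $i$ in turn, with increasing accuracy, in blocks whose lengths grow sufficiently fast. (If there is no limit-average player, play uniformly at random.) Almost surely, all states of the component recur, each $y^i$ is a limit point of the frequencies, and all limit points lie in the convex hull of the $y^i$. Thus $\|f-p\|\le\gamma$.

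So \eqref{eq:stable} holds iff the union of the good components can be reached almost surely from $s$, which is decidable in polynomial time. To find this union, try the at most $n^k$ choices of a largest priority for each parity player. Delete the states with a larger priority, and test the maximal end components of what remains by linear programming. Every good component is contained in a good component found in this way.
\end{proof}

\subsection{Plans}

A \emph{location} is a triple $\ell=(s,c,j)\in S\times C\times\{0,\dots,N\}$. We call $c$ its \emph{mode}, and $j$ counts how often the mode may still change. A \emph{label} is a vector $z=(u,w)\in\R^k\times\R^k$. Intuitively, $u$ is the promised payoff, $w$ bounds the best-response payoffs, and $c$ is a coarse copy of $w$.

A \emph{move} $\nu$ at $\ell=(s,c,j)$ consists of some $\alpha\in X(s,c)$ and, for each outcome $o$ at $s$, of
\begin{itemize}
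\item a location $\ell_o$, which is either $(s_o,c,j)$ or of the form $(s_o,c',j-1)$; in the second case, we call $o$ a \emph{switch};
\item an \emph{increment} $\Delta_o=(\Delta^u_o,\Delta^w_o)\in[-1,1]^{2k}$.
\end{itemize}
We require $\sum_o\alpha(o)\Delta_o^u=0$, and $\sum_o\alpha[a_i](o)\Delta^w_{o,i}=0$ for all $i$ and $a_i$. In particular, $\sum_o\alpha(o)\Delta_o=0$. We denote the probability of a switch under $\alpha$ by $\sw(\nu)$.

It is essential that the available moves do not depend on the label. Labels and modes are linked only through the following two costs:
\begin{align*}
\kappa_c(z)&:=\max_i\,(c_i-2\gamma-w_i)^+,\\
\psi_\ell(z)&:=\kappa_c(z)+\min\Bigl(1+\|u\|,\ \min_{p:\ (s,c,p)\text{ stable}}(\|u-p\|-3\gamma)^+\Bigr),
\end{align*}
where an empty minimum is $\infty$. A \emph{plan} from $(\ell,z)$ is a finite tree whose nodes carry a location and a label, with $(\ell,z)$ at the root. An inner node $(\ell',z')$ also carries a move $\nu$ at $\ell'$ and has one child $(\ell_o,z'+\Delta_o)$ for each outcome $o$. It is charged $\kappa_{c'}(z')$ if a switch occurs, where $c'$ is the mode of $\ell'$. A leaf $(\ell',z')$ is charged $\psi_{\ell'}(z')$. The \emph{cost} of the plan is the expected total charge along a random branch. Let $F_\ell(z)$ be the infimum of the costs of all plans from $(\ell,z)$.

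For $z_0=(u_0,w_0)\in C\times C$, let $\ell(z_0):=(s_0,w_0,N)$. The next two propositions translate between profiles and cheap plans.

\begin{proposition}\label{prop:complete}
Let $\sigma$ be any profile, and obtain $z_0$ by rounding $(u^\sigma(s_0),w^\sigma(s_0))$ up to multiples of $\gamma$. There is a plan from $(\ell(z_0),z_0)$ of cost at most $\theta$ all of whose labels lie in $B$.
\end{proposition}
\begin{proof}
We label each history $h$ by $(U(h),W(h))$. Let $U(h):=u^\sigma(h)+u_0-u^\sigma(s_0)$. Let $\bar w_i(h,a_i):=\sum_o\sigma(h)[a_i](o)\,w_i^\sigma(ho)$, and define $W(s_0):=w_0$ and
\[W_i(ho):=W_i(h)+w_i^\sigma(ho)-\bar w_i(h,a_i)\qquad\text{for }o=(a,s').\]
The increments of $U$ and $W$ meet the requirements of a move. By \eqref{eq:step}, $\bar w_i(h,a_i)\le w_i^\sigma(h)$, so $W\ge w^\sigma$ by induction. Moreover, $\bar w_i$ is the conditional expectation of $w_i^\sigma(h_{t+1})$ given $h_t$ and the action $a_i$ taken there. Hence
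\begin{align*}
\E^\sigma\bigl(W_i(h_{t+1})-W_i(h_t)\bigr)^2
&=\E^\sigma\bigl(1-w_i^\sigma(h_{t+1})\bigr)^2-\E^\sigma\bigl(1-\bar w_i(h_t,a_i)\bigr)^2\\
&\le\E^\sigma\bigl(1-w_i^\sigma(h_{t+1})\bigr)^2-\E^\sigma\bigl(1-w_i^\sigma(h_t)\bigr)^2.
\end{align*}
Summing over $t$ and $i$ shows that the martingale $W(h_t)$ has total variance at most $k$.

Divide each play into \emph{phases}. The first phase starts at $s_0$. If a phase starts at $h$, the next one starts at the first extension $h'$ with $\|W(h')-W(h)\|>\gamma$, and the outcome leading to $h'$ is declared a switch. The mode $c$ of the phase is $\min(W(h),1)$, rounded up to multiples of~$\gamma$. At every history of the phase,
\[u^\sigma\le w^\sigma\le c+\gamma\qquad\text{and}\qquad W\ge c-2\gamma.\]
By \eqref{eq:threat} and \eqref{eq:adm}, the profile $\sigma$ therefore plays in $X(\cdot,c)$ during the phase, and $\kappa_c$ vanishes at its labels. The increments of $W$ over different phases are orthogonal, and each completed phase has an increment of length greater than $\gamma$. So the expected number of switches is at most $k/\gamma^2$, and the probability of at least $N$ switches is at most $\theta/4$.

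For $c,p\in C$ and $t_0\in\mathbb N$, let $E(c,p,t_0)$ be the event that $\|f-p\|\le\gamma$ and $\sigma(h_t)\in X(s_t,c)$ for all $t\ge t_0$. By L\'evy's martingale convergence theorem, almost every play has the following properties: $u^\sigma(h_t)\to f$, and $\Prob^\sigma(E\mid h_t)\to1$ for each of these countably many events $E$ that contains the play. Consider such a play with finitely many switches. Let $c$ be its last mode, and let $p$ be $f$ rounded down to multiples of $\gamma$. Then $p\le f\le c+\gamma$, and the play lies in some $E(c,p,t_0)$. Since $S$ is finite, $(s_t,c,p)$ is stable for all large $t$. Also $\|U(h_t)-p\|\le3\gamma$ for all large $t$. Hence $\psi$ eventually vanishes along the play.

Now cut each branch after its $N$th switch or after $T$ rounds, whichever comes first. All labels satisfy $0\le U\le1+\gamma$ and $0\le W\le1+N(1+\gamma)$, so they lie in $B$. Switches are free, and each leaf is charged at most $3$. As $T\to\infty$, the probability of a nonzero charge is at most $\theta/4+o(1)$. For large $T$, the cost is thus at most $\theta$.
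\end{proof}

\begin{proposition}\label{prop:sound}
Let $z_0=(u_0,w_0)\in C\times C$. If $F_{\ell(z_0)}(z_0)<4\theta$, there is a profile $\sigma'$ with $\|u^{\sigma'}(s_0)-u_0\|\le7\gamma$ and $w^{\sigma'}(s_0)\le w_0+12\gamma$.
\end{proposition}
\begin{proof}
Fix a plan of cost less than $4\theta$; its labels need not lie in $B$. Call a node with mode $c$ and label $(u,w)$ \emph{bad} if $w_i\le c_i-4\gamma$ for some $i$, or if it is a leaf charged at least $\gamma$.

\begin{claim}
The subplan at a bad node has cost at least $\gamma^2$.
\end{claim}
\noindent
To see this, it suffices to treat the case $w_i\le c_i-4\gamma$. Keep $c$ fixed, and consider the martingale $Y=c_i-3\gamma-w_i$ along a random branch of the subplan. It starts at $\gamma$ or above. Stop as soon as a switch has occurred, a leaf is reached or $Y\le0$. Suppose that we stop because of a switch, and let $Y'>0$ be the preceding value. The switch is charged at least $Y'+\gamma$, whereas $Y\le Y'+1\le(Y'+\gamma)/\gamma$. If we stop at a leaf without a switch, the charge is at least $Y^+$. In all cases, the final value of $Y$ is at most $1/\gamma$ times the total charge. Taking expectations proves the claim.

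\medskip
By considering the first bad node on each branch, we see that a bad node is met with probability at most $4\theta/\gamma^2$. At a leaf that is not bad, there is a stable triple $(s,c,p)$ with $\|u-p\|\le4\gamma$. Let $\sigma$ follow the plan and continue from such a leaf with a profile that achieves probability at least $1-\theta$ in \eqref{eq:stable}. From a bad leaf, it continues arbitrarily.

The mean of $u$ over the leaves is $u_0$. At a leaf that is not bad, the expected payoff differs from $u$ by at most $5\gamma+\theta$. At a bad leaf, the charge $\psi$ is at least $\gamma$ and at least $\|u\|-2$, so the difference is at most $1+\|u\|\le\psi+3\le4\psi/\gamma$. Therefore
\[\|u^\sigma(s_0)-u_0\|\le5\gamma+\theta+16\theta/\gamma\le6\gamma.\]

Let $W:=w+8\gamma$ on the nodes of the plan, and keep $W$ constant after a leaf. This map is fair for $\sigma$. Consider a play that meets no bad node and realises the event in \eqref{eq:stable} after its leaf. By \eqref{eq:adm}, it satisfies $b\le c+4\gamma\le W$ throughout, and at the leaf we have $f\le p+\gamma\le c+2\gamma\le W$. So \eqref{eq:good} fails with probability at most $4\theta/\gamma^2+\theta<\gamma^3/(8k^5)$, and Proposition~\ref{prop:enforce} yields $\sigma'$.
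\end{proof}

\section{The complexity of \ApxNE}

\subsection{Upper bounds}

All our upper bounds derive from the following theorem.

\begin{theorem}\label{thm:main}
Given the approximate minmax values $\tilde v$, the problem \ApxNE{} for games with $k$ players and width $m$ can be solved in time $(n/\delta)^{O(km)}$.
\end{theorem}

Proposition~\ref{prop:complete} gives no bound on the depth of the plan. Instead of searching for a cheap plan, we therefore search for a proof that there is none. For a family $P=(P_\ell)$ of real functions of the label and a move $\nu$ at $\ell$, let
\[\partial P(\nu,z):=\sum_o\alpha(o)\,P_{\ell_o}(z+\Delta_o)-P_\ell(z).\]
We call $P$ a \emph{certificate} if
\begin{equation}\label{eq:cert}
P_\ell(z)\le\psi_\ell(z)\qquad\text{and}\qquad\partial P(\nu,z)+\sw(\nu)\,\kappa_c(z)\ge0
\end{equation}
for all locations $\ell=(s,c,j)$, all moves $\nu$ at $\ell$ and all $z\in B$. By induction on the depth, every plan from $(\ell,z)$ with labels in $B$ then costs at least $P_\ell(z)$. We call $P$ \emph{coherent} if $P_{(s,c,j)}=P_{(s',c,j)}$ whenever $s\sim_cs'$.

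The proof of Theorem~\ref{thm:main} rests on two lemmas. The first shows that polynomials of bounded degree give almost optimal certificates.

\begin{lemma}\label{lem:poly}
For some $d=(k/\gamma)^{O(1)}$, there is a coherent certificate $P^*$ that consists of polynomials of degree at most $2d$ in each variable and satisfies $F-\theta\le P^*\le F$ on $B$.
\end{lemma}
\begin{proof}
Let $D:=2k$. The family $F$ has the following properties.
\begin{itemize}
\item It satisfies \eqref{eq:cert} for \emph{all} $z\in\R^D$, because a plan may stop at once or make a move and continue with arbitrary plans. In particular, $0\le F_\ell(z)\le2+2\|z\|$.
\item It is $(N+2)$-Lipschitz for $\|\cdot\|$. Indeed, translating all labels of a plan gives a plan, a branch has at most $N$ switches, $\kappa_c$ is $1$-Lipschitz, and $\psi_\ell$ is $2$-Lipschitz.
\item It is coherent. If $s\sim_cs'$, then $s'$ can be reached from $s$ almost surely by moves with zero increments and no switches. Giving up after $T$ rounds adds a cost that tends to $0$ as $T\to\infty$.
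\end{itemize}

We first make all members of the family equal outside a bounded set. Let $Q(z):=|z|^2-DR^2$ and $H_\ell:=\max(F_\ell,Q)$. Since increments have mean zero and $Q$ is convex, $\partial Q\ge0$. The second inequality in \eqref{eq:cert} is preserved under maxima, so $H$ satisfies it on all of $\R^D$. On $B$, we have $Q\le0$ and thus $H=F$. For $\|z\|\ge DR$, we have $Q(z)\ge\|z\|^2/2\ge2+2\|z\|$ and thus $H_\ell(z)=Q(z)$.

Next, we smooth $H$ with Landau's kernel. Put $L:=2DR$, $\zeta:=\theta/(N+2)$ and $d:=\lceil8D^3L^4/\zeta^2\rceil$. Let $\xi$ be a random point of $[-L,L]^D$ whose density on this cube is the polynomial $\phi(y)$ proportional to $\prod_{j\le D}(1-y_j^2/L^2)^d$. Define $\hat P_\ell(z):=\E H_\ell(z-\xi)$. If $\|z\|\le R+1$, then $z-y\in[-L,L]^D$ for every $y$ in the support of $H_\ell-Q$. Hence, for these $z$,
\[\hat P_\ell(z)=\E Q(z-\xi)+\int(H_\ell-Q)(y)\,\phi(z-y)\,dy.\]
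The right-hand side is a polynomial of degree at most $2d$ in each variable. We identify $\hat P_\ell$ with it, since \eqref{eq:cert} only involves labels of norm at most $R+1$.

Each coordinate of $\xi$ has second moment $L^2/(2d+3)$, so $4DL\cdot\E\|\xi\|\le\zeta$. On $[-2L,2L]^D$, both $H_\ell$ and $\kappa_c$ are $4DL$-Lipschitz. For $z\in B$, it follows that $|\hat P_\ell(z)-F_\ell(z)|\le\zeta$ and $\E\kappa_c(z-\xi)\le\kappa_c(z)+\zeta$. Averaging the inequality for $H$ over the points $z-\xi$, with one and the same move $\nu$, gives
\[\partial\hat P(\nu,z)+\sw(\nu)\,(\kappa_c(z)+\zeta)\ge0.\]
So the smoothing causes an error only at switches. The family $P^*_{(s,c,j)}:=\hat P_{(s,c,j)}-(j+1)\zeta$ satisfies $\partial P^*=\partial\hat P+\sw(\nu)\zeta$ and has all the required properties.
\end{proof}

Let $V$ be the vector space of all coherent families of polynomials of degree at most $2d$ in each variable. As coordinates, we use the coefficients of one polynomial for each mode $c$, each $j$ and each class of $\sim_c$. Its dimension is $(n/\delta)^{O(k)}$. Decidability already follows at this point, because the existence of a certificate in $V$ with a given value can be expressed in the first-order theory of the reals. To obtain the running time, we show that good certificates fill a ball that is not too small.

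\begin{lemma}\label{lem:ball}
For some $M=2^{(n/\delta)^{O(1)}}$, the set $\{P\in V:\|P\|\le M\}$ contains a ball of radius $1/M$ that consists of certificates $P$ with $P\ge F-2\theta$ on $B$.
\end{lemma}
\begin{proof}
In this proof, we call a number \emph{moderate} if it is at most $2^{(n/\delta)^{O(1)}}$. For $\alpha\in X(s,c)$, let $e(\alpha)$ be the probability that $s_o\not\sim_cs$. We claim that, for each $c$, the system
\begin{equation}\label{eq:exit}
g_c(s)-\sum_o\alpha(o)\,g_c(s_o)\ge e(\alpha)\qquad(s\in S,\ \alpha\in X(s,c))
\end{equation}
has a solution $g_c\in\R^S$. It suffices to consider corners $\alpha$. If this finite system had no solution, Farkas' lemma would give a circulation of $\M_c$ under which $e$ has positive mean. But $e$ vanishes on the actions of an end component. So there is a solution, and by Cramer's rule we may assume $\|g_c\|\le\Gamma$ for a moderate $\Gamma$. On an end component, the states where $g_c$ is least are closed under the actions of the component. Hence $g_c$ is constant on it, and the family
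\[G_{(s,c,j)}(z):=|z|^2-g_c(s)-(2\Gamma+1)j-(2kR^2+\Gamma+1)\]
belongs to $V$. On $B$, it satisfies $-M_1\le G\le-1$ for a moderate $M_1$. By \eqref{eq:exit},
\[\partial G(\nu,z)\ge\omega(\nu):=\sum_o\alpha(o)|\Delta_o|^2+e(\alpha)+\sw(\nu).\]

Now let $J\in V$ with $\|J\|\le1$. For $z\in B$, write
\[\partial J(\nu,z)=\sum_o\alpha(o)\bigl(J_\ell(z+\Delta_o)-J_\ell(z)\bigr)+\sum_o\alpha(o)\,(J_{\ell_o}-J_\ell)(z+\Delta_o).\]
The values and second derivatives of the polynomials $J_\ell$ have a moderate bound on $[-R-1,R+1]^{2k}$. In the first sum, the linear terms of the Taylor expansion cancel. In the second sum, by coherence, only switches and outcomes with $s_o\not\sim_cs$ contribute. So there is a moderate $M_2$ with $|J_\ell(z)|\le M_2$ and $|\partial J(\nu,z)|\le M_2\,\omega(\nu)$.

Consequently, $G':=G+J/M_2$ satisfies $-M_1-1\le G'\le0$ and $\partial G'\ge0$ on $B$. Thus $P^*+\theta G'/(M_1+1)$ is a certificate and is at least $F-2\theta$ on $B$. As $J$ varies, these certificates fill a ball whose inverse radius is moderate. Finally, the polynomials in $P^*$ are bounded by $4$ on $[-1,1]^{2k}$, so their coefficients are moderate by Lagrange interpolation.
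\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $z_0\in C\times C$, consider the compact convex set
\[K(z_0):=\{P\in V:\ P\text{ is a certificate},\ \|P\|\le M,\ P_{\ell(z_0)}(z_0)\ge2\theta\}.\]
If there is a plan from $(\ell(z_0),z_0)$ of cost at most $\theta$ with labels in $B$, this set is empty. If $F_{\ell(z_0)}(z_0)\ge4\theta$, it contains a ball of radius $1/M$ by Lemma~\ref{lem:ball}.

We tell these cases apart by the central-cut ellipsoid method \cite[Theorem~3.2.1]{GLS88}. Given a weak separation oracle for a closed convex set in a known ball, this method returns either a point close to the set or an enclosing ellipsoid whose volume is below a prescribed bound. Its running time is polynomial in the dimension and in the bit sizes of the radius and the bound. We prescribe a volume smaller than that of a ball of radius $1/M$, and we say that $z_0$ \emph{passes} if an ellipsoid is returned. Then $z_0$ passes if $K(z_0)$ is empty, and $F_{\ell(z_0)}(z_0)<4\theta$ if $z_0$ passes.

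For the oracle, we must find an inequality in \eqref{eq:cert} that a given rational $P\in V$ violates. For the first inequality, we try each location and each term of the minimum in $\psi_\ell$. For the second, we try each location, each admissible cell and each choice of the locations $\ell_o$. There are $(n/\delta)^{O(km)}$ cases. In each case, a violation is a solution of $(km)^{O(1)}$ polynomial equations and inequalities of degree $(n/\delta)^{O(1)}$ in the $O(km)$ real variables $z$, $\alpha$ and $\Delta$. A system of $a$ constraints of degree $d'$ in $l$ variables can be decided, and an algebraic solution found, in time $(ad')^{O(l)}$ times a polynomial in the bit size \cite[Chapter~13]{BPR06}. A solution gives a linear inequality on $V$ that holds on $K(z_0)$ and fails for $P$. Its normal is nonzero, because the zero family is a certificate. The normal is algebraic, so we can scale it and approximate it to the required precision within the same time bound. Each test therefore takes time $(n/\delta)^{O(km)}$.

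The algorithm accepts iff some $z_0=(u_0,w_0)\in C\times C$ with
\[x\le u_0\le y+\gamma\qquad\text{and}\qquad w_0\le u_0+\eps+\gamma\]
passes. If there is an $\eps$-equilibrium with payoff in $[x,y]$, Proposition~\ref{prop:complete} provides such a~$z_0$. Conversely, if such a $z_0$ passes, Proposition~\ref{prop:sound} provides an $(\eps+20\gamma)$-equilibrium with payoff in $[x-7\gamma,y+8\gamma]$. Since $20\gamma\le\delta$, the algorithm is correct.
\end{proof}

The tests do not depend on $x$, $y$ or $\eps$. The vectors that pass therefore describe the approximate equilibrium payoffs for all $\eps$ at once, and one can use them to optimise, for instance, the sum of the payoffs. It remains to supply the minmax values.

\begin{theorem}\label{thm:turn}
For turn-based games with $k$ players, \ApxNE{} can be solved in time $(n/\delta)^{O(k)}$ with an oracle for solving two-player, zero-sum simple stochastic games. Without an oracle, it can be solved in time $(n/\delta)^{O(k)}+2^{O(\log^2n)}$.
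\end{theorem}
\begin{proof}
By Section~\ref{sec:games}, we may assume $m\le2$. In a turn-based game, the opponents of player~$i$ act as one player, so $v_i$ is the value of a turn-based zero-sum stochastic game with a limit-average or parity objective. Solving such games is polynomial-time equivalent to solving simple stochastic games~\cite{AM09}. For a turn-based stochastic limit-average game of size $n$, the states of nonnegative value can be computed in time $2^{O(\log^2n)}$~\cite{OpenAI26}; shifting the rewards and using binary search gives the values. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:turn} also holds if the equilibria in the definition of \ApxNE{} are required to be pure. Take the cells to be the singletons that consist of one pure action profile. Then \eqref{eq:adm} holds for pure $\alpha$, and Proposition~\ref{prop:complete} holds for pure $\sigma$. The profile in Proposition~\ref{prop:sound} can be chosen pure, because pure strategies suffice for punishing in turn-based games. The other proofs are unchanged.
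\end{remark}

In a concurrent game, the opponents of a player randomise independently, so they do not act as one player. Their minmax values can nevertheless be obtained from known characterisations.

\begin{theorem}\label{thm:exp}
\ApxNE{} is in \EXP.
\end{theorem}
\begin{proof}
Since $k$, $m$ and $\log(1/\delta)$ are at most $n$, it suffices to compute $\tilde v$ in exponential time. Fix a player~$i$, and define $\Phi\colon[0,1]^S\to[0,1]^S$ by
\[\Phi(g)(s):=\min_\alpha\max_{a_i}\sum_o\alpha[a_i](o)\,g(s_o).\]
This map is monotone and nonexpansive. For $r\in[0,1]^S$ and $\lambda\in(0,1)^S$, let $g_\lambda$ be the unique solution of $g(s)=\lambda_sr(s)+(1-\lambda_s)\Phi(g)(s)$, $s\in S$.

For a limit-average player, take $r=r_i$, and let all $\lambda_s$ be equal. Neyman~\cite{Neyman03} proved that the minmax value of a player in a finite stochastic game with long-run average payoff is the limit of her discounted minmax values. That is, $v_i=\lim_{\lambda\to0}g_\lambda$.

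For a parity player, $v_i$ is the value of the turn-based game in which, in each round, the opponents announce their mixed actions and player~$i$ replies. Mio~\cite{Mio12} proved that the game semantics and the fixed-point semantics of the probabilistic $\mu$-calculus agree on arbitrary, also uncountable, systems. Hence $v_i$ is the nested fixed point of $\Phi$ that is greatest in the coordinates of even priority and least in those of odd priority, with larger priorities outermost. As in~\cite{AHM03}, we express it by discounting. Let $r(s)$ be $1$ for even and $0$ for odd priorities, and let $\lambda_s$ depend only on the priority of $s$. Then $v_i$ is the iterated limit of $g_\lambda$ in which these parameters tend to $0$ in the order of increasing priority. Indeed, let $\Psi$ be a monotone, nonexpansive map on a unit cube. The fixed point of $(1-t)\Psi$ lies below the least fixed point of $\Psi$, and its limit points for $t\to0$ are fixed points of $\Psi$; so it converges to the least one. Dually, the fixed point of $t+(1-t)\Psi$ converges to the greatest one. Apply this to one priority after another. At each stage, the coordinates already solved are monotone, nonexpansive functions of the remaining ones. They therefore converge uniformly, and their limit commutes with taking the fixed point of the next contraction.

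In both cases, for rational $t$, the condition $g_\lambda(s)\ge t$ is a first-order formula over the reals with polynomially many variables and two blocks of quantifiers. An equivalent quantifier-free formula in the parameters can be computed in exponential time \cite[Chapter~14]{BPR06}. Evaluate it for positive infinitesimal parameters, each infinitesimal relative to the next; the sign of a polynomial is then the sign of its dominant term. If the formula is true, then $v_i(s)\ge t$, and otherwise $v_i(s)\le t$. Binary search yields $\tilde v_i(s)$.
\end{proof}

Call a vector an \emph{equilibrium payoff} if it is a limit of payoffs of $\eps$-equilibria with $\eps\to0$.

\begin{corollary}
The problem of whether an SMG has an equilibrium payoff in $[x,y]$ is co-recursively enumerable.
\end{corollary}
\begin{proof}
Solve \ApxNE{} with thresholds $x-\delta$ and $y+\delta$ for $\eps=\delta=1,\frac12,\frac13,\dots$. By compactness, all these instances are accepted iff $[x,y]$ contains an equilibrium payoff.
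\end{proof}

\subsection{Lower bounds}

We now show that Theorem~\ref{thm:exp} is optimal. An alternating machine is not a suitable starting point, since a single branch of its computation would have doubly exponentially small probability. Instead, we use a theorem of Goldwasser, Kalai and Rothblum~\cite{GKR15}: every language in P has a public-coin interactive proof with perfect completeness and soundness $\frac12$ whose verifier runs in polynomial time and logarithmic space.

\begin{theorem}\label{thm:hard}
\ApxNE{} is \EXP-hard, even for stopping SSMGs with $\eps=0$, $x=(1,0,\dots,0)$ and $y=(1,\dots,1)$.
\end{theorem}
\begin{proof}
Fix a language in \EXP. By padding, the theorem just quoted yields a one-tape Turing machine over $\{0,1\}$, with existential and coin-tossing states, that has the following properties. On a given input, it uses polynomially many cells, say $J$, and every run halts within exponentially many steps, say $T$. The largest acceptance probability that the existential choices can achieve, knowing all earlier coin tosses, is $1$ for inputs in the language and at most $\frac12$ for other inputs. Put
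\[L:=2T+2J,\qquad\lambda:=\frac1{200JL^2},\qquad\delta:=\lambda^2L.\]

The game has a player~$0$ and a \emph{guard} $(j,a)$ for each cell $j$ and bit $a$. It is built from two kinds of gadgets. Each contains a \emph{lottery}, which ends the game with probability $\lambda$ and otherwise lets it continue.
\begin{itemize}
\item In $\mathrm{write}(j,a)$, first the guard $(j,0)$ and then the guard $(j,1)$ may \emph{quit}. Quitting ends the game with payoff $0$ for player~$0$ and $\frac12-\delta$ for all guards. Otherwise, the lottery is held. If it ends the game, player~$0$ receives $1$, the guard $(j,a)$ receives $0$, and the other guards receive $\frac12$.
\item In $\mathrm{read}(j)$, player~$0$ announces a bit $a$, and the lottery is held. If it ends the game, player~$0$ and the guard $(j,a)$ receive $1$, and the other guards receive $\frac12$.
\end{itemize}
The states of the game record the control state and the head position of the machine, but not its tape. The game first writes the initial content of every cell. To simulate a step at cell $j$, it passes through $\mathrm{read}(j)$, lets player~$0$ or chance select a transition for the announced bit, and passes through $\mathrm{write}(j,a)$ for the new bit $a$. Leaving the $J$ cells counts as rejecting. When the machine halts, every cell is read once more. The game then ends with payoff $\frac12$ for the guards, and with payoff $1$ or $0$ for player~$0$ according to whether the machine has accepted.

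This is a stopping SSMG of polynomial size. For each cell, writes and reads alternate, starting with a write. An announcement is \emph{false} if it differs from the bit last written to that cell. Without a false announcement, a play passes through at most $L$ gadgets.

Assume first that the input is in the language. Let player~$0$ announce truthfully and make the machine accept, and let no guard quit. Then player~$0$ receives $1$. Consider the guard $(j,a)$ at a point where she may quit, and fix the remaining run of the machine. Each remaining gadget $\mathrm{write}(j,a)$, say $t$ gadgets ahead, is matched by a read of the bit $a$, say $t'$ gadgets ahead. The pair changes her expected payoff by
\[\tfrac\lambda2\bigl((1-\lambda)^{t'}-(1-\lambda)^t\bigr)\ge-\tfrac{\lambda^2}2(t'-t).\]
The intervals $[t,t']$ are disjoint, so she expects at least $\frac12-\delta$ and gains nothing by quitting. We have found a Nash equilibrium with payoff in $[x,y]$.

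Now assume that the input is not in the language, and consider any $\delta$-equilibrium. Let $g_{j,a}$ be the payoff of the guard $(j,a)$ minus $\frac12$.

\begin{claim}
Let $E$ be the event that the $t$th write gadget of cell $j$ is entered through a history from some given set. Then $|\E(g_{j,a}1_E)|\le2\delta$ for both bits $a$.
\end{claim}
\noindent
Indeed, by quitting in this gadget whenever $E$ occurs, either guard obtains $g_{j,a}=-\delta$ on $E$. Since this gains at most $\delta$, we have $\E(g_{j,a}1_E)\ge-2\delta$ for both bits. On the other hand, each write lottery of cell $j$ contributes $-\lambda/2$ to the expectation of $g_{j,0}+g_{j,1}$, and each read lottery contributes $\lambda/2$. All other contributions are at most $0$. From this gadget on, each read lottery is preceded by its own write lottery. Hence $\E((g_{j,0}+g_{j,1})1_E)\le0$, and the claim follows.

\medskip
Let $E$ be the event that the $t$th write gadget of cell $j$ is entered and writes $a$. Let $E'\subseteq E$ be the event that the next write gadget of this cell is entered as well. By the claim, $\E(g_{j,a}1_{E\setminus E'})\ge-4\delta$. Let $\pi$ be the probability that $E$ occurs and the following announcement for cell $j$ is false. Between the two gadgets, the guard loses $\lambda/2$ whenever the write lottery is held, and she regains it only if $a$ is announced. Hence $\E(g_{j,a}1_{E\setminus E'})\le-\lambda\pi/2$, and so $\pi\le8\delta/\lambda=8\lambda L$.

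The first false announcement of a play belongs to some $j$, $a$ and $t\le L$. The probability that there is one is thus at most $2JL\cdot8\lambda L=0.08$. The probability that a lottery ends a play without a false announcement is at most $\lambda L\le0.005$. The probability that the machine accepts without a false announcement is at most $\frac12$. So player~$0$ receives less than $0.6<1-\delta$, and the instance must be rejected.
\end{proof}

By Theorems~\ref{thm:exp} and~\ref{thm:hard}, \ApxNE{} is \EXP-complete. The equilibrium in the last proof is pure, so the lower bound applies to the pure version of the problem too.

\section{Conclusion}

We have shown that the undecidability found by Ummels and Wojtczak disappears under any positive error. For all finite stochastic games with limit-average or parity objectives, the approximate problem is \EXP-complete. For turn-based games with a fixed number of players and inverse-polynomial error, it reduces in polynomial time to the two-player, zero-sum case. The reduction to plans and the degree bound for certificates use only that the payoffs are bounded, Borel and prefix-independent. They therefore apply to any other such objective for which the minmax values can be approximated and the stable triples computed.

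Our algorithm determines payoffs; it does not output a succinct description of the strategies, and we have not tried to make its exponents small. Both points would matter for an implementation. We also leave open the corresponding problem for subgame perfect equilibria, where deviations can no longer be deterred by minmax punishments.

\begin{thebibliography}{99}\small

\bibitem{APS90} D.~Abreu, D.~Pearce and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1990.

\bibitem{AHM03} L.~de Alfaro, T.~A. Henzinger and R.~Majumdar. Discounting the future in systems theory. In \emph{ICALP}, 2003.

\bibitem{AGHSS22} N.~Alon, B.~Gunby, X.~He, E.~Shmaya and E.~Solan. Identifying the deviator. arXiv:2203.03744, 2022.

\bibitem{AM09} D.~Andersson and P.~B. Miltersen. The complexity of solving stochastic games on graphs. In \emph{ISAAC}, 2009.

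\bibitem{ABCT25} A.~Asadi, L.~Brice, K.~Chatterjee and K.~S. Thejaswini. $\eps$-Stationary Nash equilibria in multi-player stochastic graph games. arXiv:2508.15356, 2025.

\bibitem{AH86} R.~J. Aumann and S.~Hart. Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics} 54, 1986.

\bibitem{BPR06} S.~Basu, R.~Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. 2nd edition, Springer, 2006.

\bibitem{BMS16} P.~Bouyer, N.~Markey and D.~Stan. Stochastic equilibria under imprecise deviations in terminal-reward concurrent games. arXiv:1609.04089, 2016.

\bibitem{BBCFK14} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Chatterjee, V.~Forejt and A.~Ku\v{c}era. Markov decision processes with multiple long-run average objectives. \emph{Logical Methods in Computer Science} 10(1), 2014.

\bibitem{BHT26} L.~Brice, T.~A. Henzinger and K.~S. Thejaswini. Algorithms for equilibria in concurrent stopping games. arXiv:2607.24219, 2026.

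\bibitem{Condon92} A.~Condon. The complexity of stochastic games. \emph{Information and Computation} 96, 1992.

\bibitem{FS22} J.~Flesch and E.~Solan. Stochastic games with general payoff functions. arXiv:2208.12096, 2022.

\bibitem{GM25} J.~Gan and R.~Majumdar. Value-set iteration: computing optimal correlated equilibria in infinite-horizon multi-player stochastic games. arXiv:2506.07186, 2025.

\bibitem{GKR15} S.~Goldwasser, Y.~T. Kalai and G.~N. Rothblum. Delegating computation: interactive proofs for muggles. \emph{Journal of the ACM} 62(4), 2015.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HS20} K.~A. Hansen and S.~C. S{\o}lvsten. $\exists\R$-completeness of stationary Nash equilibria in perfect information stochastic games. In \emph{MFCS}, 2020.

\bibitem{Krylov00} N.~V. Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probability Theory and Related Fields} 117, 2000.

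\bibitem{LHPT08} J.~B. Lasserre, D.~Henrion, C.~Prieur and E.~Tr\'elat. Nonlinear optimal control via occupation measures and LMI-relaxations. \emph{SIAM Journal on Control and Optimization} 47, 2008.

\bibitem{Mio12} M.~Mio. On the equivalence of game and denotational semantics for the probabilistic $\mu$-calculus. \emph{Logical Methods in Computer Science} 8(2), 2012.

\bibitem{Neyman03} A.~Neyman. Stochastic games: existence of the minmax. In A.~Neyman and S.~Sorin, editors, \emph{Stochastic Games and Applications}, pages 173--193. Kluwer, 2003.

\bibitem{OpenAI26} OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.

\bibitem{Simon07} R.~S. Simon. The structure of non-zero-sum stochastic games. \emph{Advances in Applied Mathematics} 38, 2007.

\bibitem{UW09} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in simple stochastic multiplayer games. In \emph{ICALP}, 2009. arXiv:0902.0101.

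\bibitem{UW11} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. \emph{Logical Methods in Computer Science} 7(3), 2011.

\bibitem{UW11b} M.~Ummels and D.~Wojtczak. The complexity of Nash equilibria in limit-average games. In \emph{CONCUR}, 2011. arXiv:1109.6220.

\end{thebibliography}

\end{document}
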